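\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bN}{\mathbb N}
\newcommand{\e}{\mathrm e}
\renewcommand{\d}{\mathrm d}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\bg}{\mathbf g}
\newcommand{\sn}{\mathsf n}
\newcommand{\ep}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\osc}{\operatorname{osc}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Growth-fragmentation with or without noise]{Asynchronous exponential growth of the growth-fragmentation equation in several variables, with or without noise}
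\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a population of growing and dividing cells, structured by any finite number of variables, approaches its stable distribution exponentially fast. The division law and the fragmentation kernel are arbitrary compactly supported measures. Division may thus be deterministic, and then the equation has no smoothing effect. For an analytic, contracting and locally invertible cell cycle, exponential convergence in the flat norm holds except in one case: the generation time is locally constant up to a coboundary and violates a Cram\'er condition. Under a non-degeneracy condition the rate is also stable under weak perturbations of the two measures, so it does not vanish with the noise. The proof rests on a Dolgopyat-type estimate for arbitrary compact families of non-conformal analytic contractions.
\end{abstract}

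\maketitle

\section{Introduction and main results}

We are interested in the large time behavior of the \emph{growth-fragmentation equation} with $d+1\geq1$ structuring variables,
\begin{equation}\label{eq:GF}
\partial_tf+\operatorname{div}(\tau f)+Bf=\int Z_\#(Bf)\,\wp(\d Z),\qquad f(0)=f^{\rm in}.
\end{equation}
Here $f(t)$ is the distribution of a population of cells with respect to a state $x\in\R^{d+1}$. The coordinates of $x$ may be a size, an age, the size added since birth, or the amounts of several chemical components. A cell grows along the flow $X(t,x)$ of $\tau$ and divides at rate $B$. It is then replaced by fragments $Zx$, the matrices $Z$ being distributed according to the kernel $\wp$. The symbol $Z_\#$ denotes the push-forward. For $d=0$ this is the equation studied by Bernard and Gabriel~\cite{BG}, and we refer to~\cite{DH} for models with several variables.

A tight control of division corresponds to a large and localized rate $B$, and deterministic division to an infinite one. To treat all cases together we prescribe the law of the division event instead of its rate. We fix a linear form $S$ which measures the progression in the cell cycle: the total size for a ``sizer'', the added size for an ``adder'', the age for a ``timer''. We also fix a compact convex subset $Y$ of a hyperplane $\{S=S_0\}$, called the \emph{checkpoint}. The following hypotheses are in force throughout.

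\begin{itemize}
\item[\bf(H$\tau$)] The field $\tau$ is real-analytic on an open set $O\supset Y$, and $S(\tau(x))>0$ on $O$.
\smallskip
\item[\bf(H$B$)] A cell which crosses the checkpoint at $y$ divides when $S$ reaches a random level $\xi$ with law $m(\xi,y)\mu(\d\xi)$. Here $\mu$ is a probability measure with compact support in $(S_0,\infty)$, the function $m$ is positive and Lipschitz, and $\int m(\xi,y)\mu(\d\xi)=1$.
\smallskip
\item[\bf(H$\wp$)] The kernel $\wp$ is a compactly supported positive measure on square matrices, with finite mass $\wp_0>1$.
\end{itemize}
If $\mu$ has a density, then $B$ is $S(\tau)$ times the hazard rate of $m\mu$, and it is unbounded. Atoms of $\mu$ correspond to an infinite rate. We set $\nu=\mu\otimes\wp$ and $\Omega=\supp\nu$, and we call $\omega=(\xi,Z)\in\Omega$ a \emph{mark}.
\begin{itemize}
\item[\bf(H$Y$)] For all $y\in Y$ and $\omega=(\xi,Z)\in\Omega$, the trajectory of $y$ reaches the level $\xi$ at a time $t_\xi(y)$. The fragment $ZX(t_\xi(y),y)$ lies in $O\cap\{S\leq S_0\}$, and its trajectory reaches the level $S_0$ at a point $g_\omega(y)\in Y$. The derivatives $Dg_\omega(y)$ are invertible, and there is $k\geq1$ such that $\|D(g_{\omega_k}\circ\dots\circ g_{\omega_1})(y)\|<1$ for all $\omega_1,\dots,\omega_k\in\Omega$ and $y\in Y$.
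\end{itemize}
The last condition expresses \emph{homeostasis}: two lineages which undergo the same divisions approach each other. We denote by $r_\omega(y)$ the \emph{generation time}, that is the time elapsed between the passage of the mother at $y$ and that of the fragment at $g_\omega(y)$. For a word $w=\omega_1\cdots\omega_n$ of length $|w|=n$ we write
\[g_w=g_{\omega_n}\circ\dots\circ g_{\omega_1},\qquad R_w=\sum_{j=1}^nr_{\omega_j}\circ g_{\omega_1\cdots\omega_{j-1}}.\]
There is a smallest nonempty compact set $K\subset Y$ which every $g_\omega$ maps into itself, and $K=\bigcup_\omega g_\omega(K)$.

\

Two lineages which start from $y$ and $y'$ and undergo the same sequence of marks $v\in\Omega^\bN$ end up with a \emph{lag}
\[\Gamma_v(y,y')=\lim_{n\to\infty}\big(R_{v_1\cdots v_n}(y)-R_{v_1\cdots v_n}(y')\big).\]
We say that the model is \emph{rigid} if there is $\ep>0$ such that $\Gamma_v(y,y')$ does not depend on $v$ when $y,y'\in K$ and $|y-y'|\leq\ep$. Fix a constant sequence $v_*\in\Omega^\bN$ and a point $y_*\in Y$, and define
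\[\psi=\Gamma_{v_*}(\cdot,y_*),\qquad\ell_w=R_w+\psi\circ g_w-\psi.\]
In a rigid model the reduced generation times $\ell_\omega$ are locally constant on $K$, by~\eqref{eq:cocycle} below. A rigid model is called \emph{resonant} if there are $b_n\to+\infty$ and a locally constant function $\zeta:K\to\{z\in\bC:|z|=1\}$ such that
\begin{equation}\label{eq:res}
\forall y\in K,\qquad\int_\Omega\big|\e^{-ib_n\ell_\omega(y)}\zeta(g_\omega y)-\zeta(y)\big|\,\nu(\d\omega)\to0.
\end{equation}

\

The solutions are expected to behave like $\e^{\lambda t}\langle f^{\rm in},\phi\rangle G$, a property known as \emph{asynchronous exponential growth}. It is not automatic. Diekmann, Heijmans and Thieme~\cite{DHT} proved it for mitosis in a bounded size range and observed that it fails when $\tau(2x)=2\tau(x)$, see also~\cite{BDG}. In one variable, exponential rates have since been obtained for large classes of coefficients by compactness arguments~\cite{MS,BG}, by probabilistic methods~\cite{Bertoin} and by Harris-type theorems~\cite{BCGM,CGY}. With several variables the results concern particular models. Convergence without a rate is proved in~\cite{GM,PR}, and with a rate in~\cite{CSR,Madrid}. The recent work~\cite{DFGM} treats measure solutions in one variable and in the flat norm, by quasi-compactness.

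In these works the division time or the fragment size is random with a density, and this noise is what desynchronizes the population. Our aim is to decide in which cases desynchronization is exponentially fast when no density is assumed, in any number of variables. It turns out that noise is usually not needed.

We use the flat norm $\|f\|_\flat=\sup\{|\langle f,\varphi\rangle|:\|\varphi\|_{\Lip}\leq1\}$, where $\|\varphi\|_{\Lip}=\sup|\varphi|+\Lip\varphi$. The solution $f(t)$, the Malthus parameter $\lambda>0$, the probability measure $G$ and the bounded positive function $\phi$ are constructed in Section~\ref{sec:renewal}.

\begin{theorem}\label{th:main}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] There are $M,\sigma>0$ such that for every finite measure $f^{\rm in}$ and all $t\geq0$
\begin{equation}\label{eq:AEG}
\big\|\e^{-\lambda t}f(t)-\langle f^{\rm in},\phi\rangle\,G\big\|_\flat\leq M\e^{-\sigma t}\|f^{\rm in}\|_{\rm TV}.
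\end{equation}
\item[(ii)] The model is not rigid, or it is rigid and not resonant.
\end{enumerate}
\end{theorem}

Our second result concerns the dependence of the rate on the noise. For $d\geq1$ we call the model \emph{non-degenerate} if
\begin{enumerate}
\item[(a)] no nonzero analytic function on a connected neighborhood of $Y$ in $\{S=S_0\}$ vanishes on $K$, and
\item[(b)] at some $y\in K$ the gradients $\nabla_1(\Gamma_v-\Gamma_{v'})(y,y)$ in the first variable, with $v,v'\in\Omega^\bN$, span a space of dimension $d$.
\end{enumerate}

\begin{theorem}\label{th:uniform}
Let $m=1$, and let $\Xi\subset(S_0,\infty)$ and $\mathcal Z$ be compact sets such that {\bf(H$Y$)} holds for all marks in $\Xi\times\mathcal Z$. Among the pairs $(\mu,\wp)$ supported in $\Xi$ and $\mathcal Z$, every non-degenerate pair has a neighborhood, for the weak topology, on which~\eqref{eq:AEG} holds with the same constants $M$ and $\sigma$.
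\end{theorem}

\noindent Several remarks are in order.
\begin{enumerate}
\item If $\Omega$ is finite, a rigid model is resonant by Dirichlet's approximation theorem. Exponential convergence is then equivalent to non-rigidity. This covers fully deterministic populations. For them a solution started from one cell is finitely supported while $G$ has no atom, so the flat norm cannot be replaced by the total variation.
\item If $\ell_\omega(y)=\ell_\omega$ does not depend on $y\in K$, the model is non-resonant exactly when Cram\'er's condition holds:
\[\limsup_{b\to\infty}\Big|\int\e^{ib\ell_\omega}\nu(\d\omega)\Big|<\wp_0.\]
For $d=0$ the set $K$ is a point and $\ell_\omega=\int_{z\xi}^\xi\d x/\tau(x)$, so we recover a criterion from scalar renewal theory, see~\cite{Stone}. The non-rigid alternative exists only with several variables.
\item Consider the adder with growth rate $x^\gamma$, $0<\gamma\neq1$. We show in Section~\ref{sec:examples} that~\eqref{eq:AEG} holds unless $\mu$ and $\wp$ are both concentrated at one point. If division is asymmetric, a single rate $\sigma$ works for \emph{all} laws $\mu$ on a given compact interval.
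\item Theorem~\ref{th:main} does not contain the theorem of~\cite{BG}, which allows unbounded sizes and $C^1$ growth rates and gives a strong norm. We need bounded states and analyticity, and our constants are not explicit.
\item Markov renewal theorems without a rate are due to Kesten~\cite{Kesten} and Lalley~\cite{Lalley}. Exponential rates without smoothing come from the method of Dolgopyat~\cite{Dolgopyat}, whose use of majorants we follow. The closest results known to us are those of Naud~\cite{Naud}, Algom, Rodriguez Hertz and Wang~\cite{ARW1,ARW2}, and Baker and Sahlsten~\cite{BS}, for finitely many conformal maps of the line or the plane. Other non-conformal settings are treated under geometric or algebraic assumptions in~\cite{Stoyanov,Li}, and three-dimensional Anosov flows in~\cite{TZ}. Our maps are non-conformal, they may overlap, and $\nu$ is arbitrary. Two arguments replace the usual distortion and doubling properties. A Noetherian argument shows that lags cannot collapse abruptly (Lemma~\ref{lm:collapse}). A counting argument shows that doubling holds at most of the relevant times (Step~3 of Proposition~\ref{prop:Dolg}).
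\end{enumerate}

\medskip

Section~\ref{sec:renewal} reduces the Cauchy problem to a renewal equation. Section~\ref{sec:osc} contains the key estimate on high frequencies, from which Theorem~\ref{th:main} is deduced in Section~\ref{sec:asympt}. Theorem~\ref{th:uniform} is proved in Section~\ref{sec:noise}, and Section~\ref{sec:examples} works out two examples. The letters $C$ and $c$ denote positive constants which may change from line to line.

\section{The Cauchy problem}\label{sec:renewal}

\subsection{Expansion in generations}

We identify $\{S=S_0\}$ with $\R^d$. Using $S$ as the time variable in the equation of the trajectories, we see that $t_\xi(y)$, $g_\omega(y)$ and $r_\omega(y)$ are analytic in $(\xi,Z,y)$ near $\Omega\times Y$. By compactness there is $\rho<1$ such that
\begin{equation}\label{eq:contr}
0<r_{\min}\leq r_\omega\leq r_{\max},\qquad\|Dg_w\|\leq C\rho^{|w|}\quad\text{on }Y.
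\end{equation}
We set $p_\omega(y)=m(\xi,y)$ and $p_w=\prod_jp_{\omega_j}\circ g_{\omega_1\cdots\omega_{j-1}}$, and we write $\nu^n$ for $\nu^{\otimes n}$.

The state space $\cX$ is the set of points visited by the cells which start from $Y$ and by their fragments. The initial measure is carried by $\cX$. A cell which is initially beyond the checkpoint has the division law of {\bf(H$B$)}, conditioned on $\xi>S(x)$. The \emph{solution} $f(t)$ is the mean distribution of the cells at time $t$. For a finite rate $B$, it is the sum of the Dyson--Phillips series of~\eqref{eq:GF}.

Let us write it down. Take a test function $\varphi$ and a cell which crosses the checkpoint at $y$ at time $0$. This cell, and its fragments as long as they have not reached the checkpoint, contribute at time $a$ the quantity
\begin{multline}\label{eq:Phi}
\Phi_\varphi(a,y)=\int p_\omega(y)\Big[\wp_0^{-1}\varphi(X(a,y))\mathbf1_{0\leq a<t_\xi(y)}\\
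+\varphi\big(X(a-t_\xi(y),ZX(t_\xi(y),y))\big)\mathbf1_{t_\xi(y)\leq a<r_\omega(y)}\Big]\nu(\d\omega).
\end{multline}
Summing over generations, for $f^{\rm in}=\delta_y$ we get $\langle f(t),\varphi\rangle=\cR_t\Phi_\varphi(y)$, where
\[\cR_t\Phi(y):=\sum_{n\geq0}\int_{\Omega^n}p_w(y)\,\Phi\big(t-R_w(y),g_wy\big)\,\nu^n(\d w).\]
The sum is finite since $r_{\min}>0$. For a general $x\in\cX$, let $\kappa_x(\d a,\d y)$ be the mean measure of the time and place of the first passage at the checkpoint, made by the cell if $S(x)\leq S_0$ and by its fragments otherwise. It is carried by $[0,r_{\max}]\times Y$, its mass is $1$ or $\wp_0$, and for $t\geq r_{\max}$
\begin{equation}\label{eq:sol}
\langle f(t),\varphi\rangle=\iint\cR_{t-a}\Phi_\varphi(y)\,\kappa_x(\d a,\d y)\,f^{\rm in}(\d x).
\end{equation}

\subsection{The transfer operators}

For $s=\alpha+ib$ define, on $\Lip(Y)$ or on $\Lip(K)$,
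\[\cL_sf(y)=\int p_\omega(y)\e^{-sr_\omega(y)}f(g_\omega y)\,\nu(\d\omega).\]
The next lemma is the classical Ruelle--Perron--Frobenius theorem. We include its proof because we need to know what the constants depend on.

\begin{lemma}\label{lm:RPF}
For $\alpha\in\R$ there are $\Lambda(\alpha)>0$, a function $h_\alpha>0$ and a positive measure $\pi_\alpha$ such that $\cL_\alpha h_\alpha=\Lambda(\alpha)h_\alpha$, $\pi_\alpha(h_\alpha)=1$, $\Lip(\log h_\alpha)\leq C$, and
\[\|\Lambda(\alpha)^{-n}\cL_\alpha^n-h_\alpha\otimes\pi_\alpha\|\leq C\theta^n\]
with $\theta<1$. The functions $q_w=\Lambda(\alpha)^{-|w|}p_w\e^{-\alpha R_w}\,h_\alpha\circ g_w/h_\alpha$ satisfy
\begin{equation}\label{eq:dist}
\int q_w\,\nu^n(\d w)=1,\qquad c\leq q_\omega\leq C,\qquad\Lip(\log q_w)\leq C.
\end{equation}
The constants are uniform for bounded $\alpha$, and they depend on $\nu$ only through its mass and a set of marks which carries it.
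\end{lemma}

\begin{proof}
By~\eqref{eq:contr}, $\log(p_w\e^{-\alpha R_w})$ is Lipschitz uniformly in $w$, hence so is $\log\cL_\alpha^n1$. The maximum of $\cL_\alpha^n1$ is submultiplicative in $n$ and its minimum is supermultiplicative. So $c\leq\Lambda^{-n}\cL_\alpha^n1\leq C$ for some $\Lambda$. We take for $h_\alpha$ a limit point of the Ces\`aro means of this sequence, and~\eqref{eq:dist} follows.

Let $P$ be the Markov operator with weights $q_\omega$. By~\eqref{eq:dist} the total variation distance between $q_w(y)\nu^n$ and $q_w(y')\nu^n$ is at most $\min(1-c,C|y-y'|)$. For real $f$ this gives
\[\osc P^nf\leq(1-c)\osc f+C\rho^n\Lip f,\qquad\Lip P^nf\leq C\osc f+C\rho^n\Lip f.\]
So a power of $P$ strictly contracts the seminorm $\osc+\ep\Lip$ for a small $\ep$. Therefore $P^nf$ converges geometrically to a constant, which defines $\pi_\alpha$.
\end{proof}

We have $\Lambda(0)=\wp_0$ and $\e^{-tr_{\max}}\leq\Lambda(\alpha+t)/\Lambda(\alpha)\leq\e^{-tr_{\min}}$ for $t\geq0$. So there is a unique $\lambda$ with $\Lambda(\lambda)=1$, and $\lambda>0$. Write $h=h_\lambda$, $\pi=\pi_\lambda$ and
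\[\bar r=-\pi\big(\partial_s\cL_s|_{s=\lambda}\,h\big)\geq r_{\min},\qquad\Pi(\Phi)=\frac1{\bar r}\iint\e^{-\lambda a}\Phi(a,y)\,\d a\,\pi(\d y).\]
We define
\[\langle G,\varphi\rangle=\Pi(\Phi_\varphi),\qquad\phi(x)=\int\e^{-\lambda a}h(y)\,\kappa_x(\d a,\d y),\]
and we scale $h$ so that $G$ is a probability measure.

By Lemma~\ref{lm:RPF}, $1-\cL_\lambda$ has a bounded inverse on $\ker\pi$. Invert $1-\cL_s$ by blocks in the decomposition $\bC h\oplus\ker\pi$. The scalar Schur complement is $\bar r(s-\lambda)+O(|s-\lambda|^2)$, so
\begin{equation}\label{eq:pole}
(1-\cL_s)^{-1}=\frac{h\otimes\pi}{\bar r\,(s-\lambda)}+O(1)\qquad\text{for }0<|s-\lambda|\leq c.
\end{equation}
From~\eqref{eq:contr} we also get
\begin{equation}\label{eq:LY}
\|\cL_s^nf\|_{\Lip}\leq C\Lambda(\alpha)^n\big((1+|b|)\|f\|_\infty+\rho^n\Lip f\big).
\end{equation}
The unit ball of $\Lip$ is relatively compact for the uniform norm. Hennion's theorem~\cite{Hennion} states that an inequality of the form~\eqref{eq:LY} then bounds the essential spectral radius by $\rho\Lambda(\alpha)$. In particular $1-\cL_{\lambda+ib}$ is a Fredholm operator of index zero.

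Finally we introduce the normalized operators, which depend on $\alpha$ through $q$:
\[P_bf(y)=\int q_\omega(y)\e^{-ib\ell_\omega(y)}f(g_\omega y)\,\nu(\d\omega).\]
They satisfy
\begin{equation}\label{eq:conj}
\cL_{\alpha+ib}\big(h_\alpha\e^{-ib\psi}f\big)=\Lambda(\alpha)\,h_\alpha\e^{-ib\psi}P_bf.
\end{equation}

\section{Decay of the oscillations}\label{sec:osc}

In this section we replace $(\Omega,\nu)$ by $(\Omega^k,\nu^k)$ for a large $k$. This does not change $K$ or the lags, and it replaces $P_b$ by a power. We may then assume that $g_\omega$ and $r_\omega$ are holomorphic near the closure of the convex set $U=\{z\in\bC^d:\operatorname{dist}(z,Y)<\ep_0\}$, continuously in $\omega$, with $\|Dg_\omega\|\leq1/2$ on $U$. Thus every $g_\omega$ maps $U$ into the set $U'$ defined in the same way with $\ep_0/2$.

\subsection{The geometry of lags}

Let $W=U\times U$ and $\bg_w=g_w\times g_w$, and set $F_v=\Gamma_v-\Gamma_{v_*}$ for $v\in\Omega^\bN$. These functions are holomorphic and uniformly Lipschitz on $W$, and they vanish on the diagonal. The map $v\mapsto F_v$ is continuous from $\Omega^\bN$ into the space $H^\infty(W)$ of bounded holomorphic functions. The definition of the lag gives
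\begin{equation}\label{eq:cocycle}
F_v\circ\bg_w=F_{wv}-F_{wv_*},\qquad F_{wv_*}(y,y')=\ell_w(y)-\ell_w(y').
\end{equation}
So the linear span $\mathcal V$ of the $F_v$ is stable under composition with $\bg_w$. We define a pseudo-metric on $K$ by
\[\delta(y,y')=\max_v|F_v(y,y')|.\]
The model is rigid if and only if $\delta$ vanishes near the diagonal.

We use two standard facts about the ring of holomorphic germs at a point, with maximal ideal $\mathfrak m$, see~\cite{GR}. It is Noetherian, and every ideal satisfies $I=\bigcap_n(I+\mathfrak m^n)$ (Krull's theorem). The first lemma is a form of Cartan's theorem on division with bounds.

\begin{lemma}\label{lm:div}
For each $z\in W$ there are a neighborhood $W_z$, sequences $v_1,\dots,v_l$ and a constant $C$ such that every $F\in\mathcal V$ can be written on $W_z$ as $F=\sum_ia_iF_{v_i}$, with $a_i$ holomorphic and $|a_i|\leq C\|F\|_{H^\infty(W)}$.
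\end{lemma}

\begin{proof}
The ideal $I$ generated by the germs of the $F_v$ at $z$ is generated by finitely many of them, say $F_{v_1},\dots,F_{v_l}$. By Krull's theorem, the subspace $E$ of the functions in $H^\infty(W)$ whose germ belongs to $I$ is closed. For large $n$, let $E_n\subset E$ consist of the functions which are equal to $\sum a_iF_{v_i}$ on the ball $B(z,1/n)$, with $|a_i|\leq n$. These sets are convex and symmetric, they are closed by Montel's theorem, and they cover $E$. By Baire's theorem one of them is a neighborhood of $0$ in $E$.
\end{proof}

Covering $K\times K$ by finitely many $W_z$, we obtain
\begin{equation}\label{eq:divK}
|F(y,y')|\leq C\|F\|_{H^\infty(W)}\,\delta(y,y')\qquad\text{for }F\in\mathcal V,\ y,y'\in K.
\end{equation}

\begin{lemma}\label{lm:delta}
\begin{enumerate}
\item[(i)] For $y,y'\in K$ and every word $w$,
\[|\ell_w(y)-\ell_w(y')|\leq\delta(y,y')\leq C|y-y'|,\qquad\delta(g_wy,g_wy')\leq C2^{-|w|}\delta(y,y').\]
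\item[(ii)] There are $n_0$ and $c$ with the following property. If $y,y'\in K$ and $|y-y'|\leq c$, there are sets $\Omega_1,\Omega_2\subset\Omega^{n_0}$ of $\nu^{n_0}$-measure at least $c$ such that
\[|F_v(y,y')-F_{v'}(y,y')|\geq c\,\delta(y,y')\]
whenever $v$ begins with a word of $\Omega_1$ and $v'$ with a word of $\Omega_2$.
\item[(iii)] For every $\varrho>0$ and every large $L$,
\[\inf_{y\in K}\nu^L\{u:g_u(Y)\subset B(y,\varrho)\}>0.\]
\end{enumerate}
\end{lemma}

\begin{proof}
The first inequalities in (i) follow from~\eqref{eq:cocycle} and the Lipschitz bound on $F_v$. For the last one, apply~\eqref{eq:divK} to $F_v\circ\bg_w$, whose norm is at most $C2^{-|w|}$.

For (ii), choose $\bar v$ with $|F_{\bar v}(y,y')|=\delta(y,y')$, and recall that $F_{v_*}=0$. By~\eqref{eq:divK} and uniform continuity there are $n_0$ and $\eta$ such that $|F_v-F_{v'}|\leq\delta/4$ on $K\times K$ whenever the first $n_0$ letters of $v$ and $v'$ are $\eta$-close. Take for $\Omega_1$ and $\Omega_2$ the $\eta$-neighborhoods of the first $n_0$ letters of $\bar v$ and $v_*$. Their measure is bounded below because $\Omega$ is compact and $\nu$ has full support.

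For (iii), write $y=g_u(y')$ with $|u|=L$ and $y'\in K$. If $L$ is large then $g_u(Y)\subset B(y,\varrho/2)$, and $g_{u'}(Y)\subset B(y,\varrho)$ for all $u'$ in a ball of fixed radius around $u$.
\end{proof}

The next lemma gives a bound in the opposite direction. We call \emph{module seminorm on} an open set $W_0\subset W$ a seminorm $\sn$ on $H^\infty(W_0)$ such that $\sn(aF)\leq\|a\|_\infty\sn(F)$. An example is the modulus of the value at a point. By restriction, $\sn$ is also a module seminorm on any larger open set.

\begin{lemma}\label{lm:collapse}
There are $c,\ep>0$ such that for all $y\in K$, all $\omega\in\Omega$ and every module seminorm $\sn$ on the ball $B((y,y),\ep)$,
\[\sup_v\sn(F_v\circ\bg_\omega)\geq c\,\sup_v\sn(F_v).\]
\end{lemma}

\begin{proof}
For $y\in K$ let $I_y$ be the ideal generated by the $F_v$ in the ring of germs at $(y,y)$, and let $\mathfrak m_y$ be the maximal ideal. Since $Dg_\omega(y)$ is invertible, composition with $\bg_\omega$ is an isomorphism $\bg_\omega^*$ from the ring at $(g_\omega y,g_\omega y)$ onto the ring at $(y,y)$. By~\eqref{eq:cocycle} we have $\bg_\omega^*I_{g_\omega y}\subset I_y$. We claim that equality holds.

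Set $e_n(y)=\dim\,(I_y+\mathfrak m_y^n)/\mathfrak m_y^n$. This is the rank of the family of Taylor polynomials of degree less than $n$, at $(y,y)$, of the products of the $F_v$ with monomials. So $e_n$ is lower semicontinuous. Moreover $e_n(g_\omega y)\leq e_n(y)$. The set of points where $e_n$ attains its minimum on $K$ is thus nonempty, closed and invariant, so it is $K$. Hence $\bg_\omega^*I_{g_\omega y}+\mathfrak m_y^n=I_y+\mathfrak m_y^n$ for all $n$, and Krull's theorem proves the claim.

Now fix $(y_0,\omega_0)\in K\times\Omega$ and apply Lemma~\ref{lm:div} at $z=(y_0,y_0)$. By the claim, after shrinking $W_z$, each $F_{v_i}$ is a finite combination of functions $F_v\circ\bg_{\omega_0}$ with bounded holomorphic coefficients. For every module seminorm on $W_z$ we therefore have
\[\sup_v\sn(F_v)\leq C\sup_v\sn(F_v\circ\bg_{\omega_0}).\]
The functions $F_v\circ\bg_\omega-F_v\circ\bg_{\omega_0}$ belong to $\mathcal V$ and tend to $0$ in $H^\infty(W)$ as $\omega\to\omega_0$, uniformly in $v$. By Lemma~\ref{lm:div} their seminorms are $o(1)\sup_v\sn(F_v)$, with $o(1)$ independent of $\sn$. So the last inequality holds for all $\omega$ near $\omega_0$, with $2C$ in place of $C$. We conclude by compactness of $K\times\Omega$.
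\end{proof}

The set $K$ may lie in a proper analytic subset. We therefore use the quotient seminorm
\[\|F\|_*=\inf\big\{\|\tilde F\|_{H^\infty(W)}:\tilde F=F\text{ on }K\times K\big\},\]
and we measure the effect of a word by
\[\Delta(w)=\sup_v\|F_v\circ\bg_w\|_*,\qquad\Delta_K(w)=\max_{y,y'\in K}\delta(g_wy,g_wy')\leq\Delta(w).\]
The function $\Delta$ is continuous on each $\Omega^n$. In a concatenation $uw$, the word $u$ acts first.

\begin{lemma}\label{lm:Delta}
Assume that the model is not rigid. For all words $u,w$ and all $\omega\in\Omega$:
\begin{enumerate}
\item[(i)] $\delta(g_wy,g_wy')\leq C|y-y'|\Delta(w)$ for $y,y'\in K$;
\item[(ii)] $\Delta(uw)\leq\min(1,C2^{-|u|})\,\Delta(w)$;
\item[(iii)] $\Delta(w\omega)\geq c\,\Delta(w)>0$;
\item[(iv)] for every $\eta>0$, $\Delta(\omega w)\leq\eta\,\Delta(w)+C_\eta\,\Delta_K(\omega w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tilde F\in H^\infty(W)$ agree with $F_v\circ\bg_w$ on $K\times K$. It vanishes at $(y,y)$ for $y\in K$, and by Cauchy's estimates it is $C\|\tilde F\|_\infty$-Lipschitz on $U'\times U'$. This gives (i). If $|u|\geq1$, the set $\bg_u(W)$ lies in $U'\times U'$, within distance $C2^{-|u|}$ of such a point $(y,y)$. As $\tilde F\circ\bg_u$ agrees with $F_v\circ\bg_{uw}$ on $K\times K$, we get (ii).

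Suppose that $\Delta(w)=0$ for some $w$. Apply Lemma~\ref{lm:collapse} $|w|$ times to point evaluations. This gives $\delta(y,y')\leq c^{-|w|}\delta(g_wy,g_wy')=0$ for $y,y'\in K$ with $|y-y'|<\ep$, so the model is rigid. Hence $\Delta>0$, and (iii) holds for words of bounded length by compactness. If $w$ is long, $\bg_w(W)$ is contained in a ball $B((y,y),\ep)$ with $y\in K$. Then (iii) is Lemma~\ref{lm:collapse} for the module seminorm $\sn(F)=\|F\circ\bg_w\|_*$.

Statement (iv) follows by applying to $F=F_v\circ\bg_w$ the Ehrling-type inequality
\[\|F\circ\bg_\omega\|_*\leq\eta\|F\|_*+C_\eta\max_{K\times K}|F\circ\bg_\omega|.\]
If this inequality failed, there would be $\omega_n\to\omega$ and a bounded sequence $F_n$ in $H^\infty(W)$ with $\|F_n\circ\bg_{\omega_n}\|_*\geq\eta$ and $F_n\circ\bg_{\omega_n}\to0$ on $K\times K$. By Montel's theorem a subsequence of $F_n\circ\bg_{\omega_n}$ converges uniformly on $W$. The limit vanishes on $K\times K$, so its seminorm $\|\cdot\|_*$ is zero, a contradiction.
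\end{proof}

\subsection{The high frequency estimate}

We equip $K$ with the metric
\[d_b(y,y')=|b|\,\delta(y,y')+|y-y'|,\]
and we let $\|f\|_b$ be the sum of $\sup_K|f|$ and of the Lipschitz constant of $f$ for $d_b$. For $|b|\geq1$ we have $\|f\|_b\leq\|f\|_{\Lip}\leq C|b|\,\|f\|_b$.

\begin{proposition}\label{prop:Dolg}
Assume that the model is not rigid. There are $b_0,\kappa,C>0$ such that for $|\alpha-\lambda|\leq1$ and $|b|\geq b_0$, all powers of $P_b$ satisfy $\|P_b^n\|_b\leq C$, and
\[\|P_b^n\|_b\leq C|b|^{-\kappa}\qquad\text{for some }n\leq C\log|b|.\]
\end{proposition}

\begin{proof}
By~\eqref{eq:dist} and Lemma~\ref{lm:delta}(i), for every $k$ and $w\in\Omega^k$,
\begin{equation}\label{eq:basic}
\begin{gathered}
d_b(g_wy,g_wy')\leq C2^{-k}d_b(y,y'),\qquad q_w(y')\leq Cq_w(y),\\
\big|q_w(y)\e^{-ib\ell_w(y)}-q_w(y')\e^{-ib\ell_w(y')}\big|\leq Cq_w(y)\,d_b(y,y').
\end{gathered}
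\end{equation}
This gives $\|P_b^k\|_b\leq C$. In Steps 1 and 2 the constants do not depend on $k$.

\medskip\noindent{\bf Step 1:} \emph{Majorants.}
Let $A\geq1$. A pair $(f,H)$ of functions on $K$ is \emph{admissible} if $H>0$, $|f|\leq H$ and
\[|f(y)-f(y')|+|H(y)-H(y')|\leq A\,d_b(y,y')H(y)\qquad\text{for all }y,y'\in K.\]
For such a pair define
\[f^+=P_b^kf,\qquad\hat H=\big(P_0^k(H^2)\big)^{1/2},\qquad H^+=\Big(\frac{\hat H^2+|f^+|^2}2\Big)^{1/2}.\]
The Cauchy--Schwarz inequality gives $|f^+|\leq\hat H$. Hence $|f^+|\leq H^+$ and $\hat H\leq\sqrt2H^+$. Note that $\hat H(y)$ is the norm of $w\mapsto\sqrt{q_w(y)}H(g_wy)$ in $L^2(\nu^k)$. The triangle inequality, \eqref{eq:dist} and~\eqref{eq:basic} then give
\[|f^+(y)-f^+(y')|+|\hat H(y)-\hat H(y')|\leq C(1+A2^{-k})\,d_b(y,y')\hat H(y).\]
The left hand side also bounds $|H^+(y)-H^+(y')|$. So we can fix $A$ such that $(f^+,H^+)$ is admissible as soon as $2^k\geq A$.

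\medskip\noindent{\bf Step 2:} \emph{Cancellation at one of two points.}
We show that $k$ can be fixed so that the following holds. For every small $\ep_1>0$ there is $\eta>0$ such that, if $(f,H)$ is admissible and
\begin{equation}\label{eq:pair}
|y-y'|\leq\ep_1\leq|b|\,\delta(y,y')\leq1,
\end{equation}
then $|f^+|^2\leq(1-\eta)\hat H^2$ at $y$ or at $y'$.

Suppose that this inequality fails at both points, with $\eta\leq1/2$. Put $\beta=|b|\delta(y,y')$, so that $d_b(y,y')\leq2\beta\leq2$. Let $\|\cdot\|$ be the $L^2$ norm for the probability $q_w(y)\nu^k(\d w)$. Computing a variance, we find
\[\big\|\e^{-ib\ell_w(y)}f(g_wy)-f^+(y)\big\|^2\leq\hat H(y)^2-|f^+(y)|^2\leq\eta\hat H(y)^2.\]
The same holds at $y'$ with right hand side $C\eta\hat H(y)^2$, because $q_w$ and $\hat H$ have comparable values at $y$ and $y'$. Admissibility gives $\|f(g_wy)-f(g_wy')\|\leq C2^{-k}\beta\hat H(y)$. Combining the three bounds,
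\[\big\|\e^{ib\ell_w(y)}f^+(y)-\e^{ib\ell_w(y')}f^+(y')\big\|\leq C(\sqrt\eta+2^{-k}\beta)\hat H(y).\]
Divide by $|f^+(y)|\geq\hat H(y)/2$ and use~\eqref{eq:cocycle}. We obtain a constant $z\in\bC$ such that
\[\big\|\e^{ibF_{wv_*}(y,y')}-z\big\|\leq C(\sqrt\eta+2^{-k}\beta).\]
The phase $bF_{wv_*}(y,y')$ lies in $[-1,1]$. By Lemma~\ref{lm:delta}(ii), for $k\geq n_0$ there are two events of probability at least $c$ on which its values differ by at least $c\beta$. So the left hand side is at least $c\beta$. We fix $k$ with $C2^{-k}\leq c/2$, and we reach a contradiction if $C\sqrt\eta<c\ep_1/2$.

\medskip\noindent{\bf Step 3:} \emph{Many times are at the right scale.}
From now on the letters are the elements of $\Omega^k$, and we write again $\Omega,\nu,P_b$ for $\Omega^k,\nu^k,P_b^k$. Lemmas~\ref{lm:delta} and~\ref{lm:Delta} apply to this alphabet, with the same $\delta$ and $\Delta$. Let $c_1\in(0,1)$ be the constant in Lemma~\ref{lm:Delta}(iii).

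Set $N=\lceil\log|b|\rceil$. Given a sequence of letters, write $w(i,j)=\omega_{i+1}\cdots\omega_j$ and
\[j(i)=\min\{j\geq i:\Delta(w(i,j))\leq1/|b|\}.\]
By Lemma~\ref{lm:Delta}(ii) and (iii), for large $|b|$,
\begin{equation}\label{eq:cross}
cN\leq j(i)-i\leq C_1N,\qquad c_1/|b|\leq\Delta(w(i,j(i)))\leq1/|b|,
\end{equation}
where $C_1$ is an integer, and $i\mapsto j(i)$ is nondecreasing. If $L$ is a large enough constant, then $\Delta(w(i-L,j(i)-1))\leq C2^{-L}c_1^{-1}/|b|\leq1/|b|$, so that
\begin{equation}\label{eq:inj}
j(i-L)<j(i).
\end{equation}
We use words of length $n=(C_1+3)N$, so that $j(i)<n$ for all $i\leq2N$.

Call an index $i\in[N,2N)$ \emph{good} if $j(i+1)-j(i)\leq D:=2(C_1+1)$. This property, like $j(i)$ itself, depends only on the letters after $i$. The increments of $j$ are nonnegative, and their sum over $[N,2N)$ is at most $(C_1+1)N$. So \emph{every word has at least $N/2$ good indices}.

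Let $i$ be good and $w=w(i,j(i))$. Lemma~\ref{lm:Delta}(iii) gives
\[\Delta(w(i+1,j(i)))\leq c_1^{-D}\Delta(w(i+1,j(i+1)))\leq c_1^{-D}/|b|.\]
Apply Lemma~\ref{lm:Delta}(iv) with the parameter $c_1^{D+1}/2$ and use~\eqref{eq:cross}. We get $\Delta_K(w)\geq3\ep_1/|b|$ for a constant $\ep_1>0$, which we may take small. Choose $y_1,y_2\in K$ which realize $\Delta_K(w)$. By Lemma~\ref{lm:Delta}(i) there is a constant $\varrho>0$ such that, for large $|b|$,
\begin{equation}\label{eq:balls}
(g_wy,g_wy')\text{ satisfies~\eqref{eq:pair} for all }y\in K\cap B(y_1,\varrho),\ y'\in K\cap B(y_2,\varrho).
\end{equation}
Here we also used $|g_wy-g_wy'|\leq C2^{-cN}$. We fix $\eta$ as in Step~2, and $L$ so large that both~\eqref{eq:inj} and Lemma~\ref{lm:delta}(iii) hold.

\medskip\noindent{\bf Step 4:} \emph{Accumulation of the cancellations.}
Let $\|f\|_b\leq1$. The pair $(f_n,H_n)=(f,1)$ is admissible. Define $(f_j,H_j)=(f_{j+1}^+,H_{j+1}^+)$ for $j<n$, so that $f_0=P_b^nf$. Consider the closed sets
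\[E_j=\{y\in K:|f_j(y)|^2\leq(1-\eta)\hat H_{j+1}(y)^2\}.\]
We have $H_j^2\leq(1-\frac\eta2\mathbf1_{E_j})P_0(H_{j+1}^2)$. Fix $y\in K$ and let $\mathbb P$ be the probability $q_w(y)\nu^n(\d w)$. Iterating the last inequality gives
\begin{equation}\label{eq:FK}
H_0(y)^2\leq\mathbb E\big[(1-\eta/2)^{\mathcal N}\big],\qquad\mathcal N=\#\{j<n:g_{w(0,j)}(y)\in E_j\}.
\end{equation}

Let $\gamma_i$ be the indicator of the event that $i$ is good. Let $\chi_i$ be the indicator of the event that $i$ is good and $g_{w(i-L,j(i))}(K)\subset E_{j(i)}$. If $\mathcal G_i$ is the $\sigma$-field generated by the letters after $i$, then $\gamma_i$ is $\mathcal G_i$-measurable and $\chi_i$ is $\mathcal G_{i-L}$-measurable. By~\eqref{eq:inj}, the function $j(\cdot)$ takes each value at most $L$ times, so $\mathcal N\geq L^{-1}\sum_i\chi_i$.

Suppose that $i$ is good. By~\eqref{eq:balls} and Step~2, the map $g_{w(i,j(i))}$ sends at least one of the two sets $K\cap B(y_1,\varrho)$ and $K\cap B(y_2,\varrho)$ entirely into $E_{j(i)}$. By~\eqref{eq:dist}, the law of the block $w(i-L,i)$, conditionally on all the other letters, is at least $c\,\nu^L$. Lemma~\ref{lm:delta}(iii) thus yields a constant $c_*\in(0,1)$ such that
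\[\mathbb P(\chi_i=1\mid\mathcal G_i)\geq c_*\gamma_i.\]
Define $t,t'>0$ by $\e^{-t}=1-\eta/2$ and $\e^{-t'}=1-c_*\eta/2$. Then $\mathbb E[\e^{t'\gamma_i-t\chi_i}\mid\mathcal G_i]\leq1$. Consider the indices $i$ in one residue class modulo $L$, and condition successively, starting from the smallest. We find that the expectation of $\exp\sum(t'\gamma_i-t\chi_i)$, with the sum over this class, is at most $1$. H\"older's inequality for the $L$ classes gives
\[\mathbb E\exp\Big(\frac1L\sum_{N\leq i<2N}(t'\gamma_i-t\chi_i)\Big)\leq1.\]
Since $\sum\gamma_i\geq N/2$, we deduce from~\eqref{eq:FK} that $H_0(y)^2\leq\e^{-t'N/(2L)}$. As $(f_0,H_0)$ is admissible, $\|P_b^nf\|_b\leq(1+A)|b|^{-t'/(4L)}$.
\end{proof}

\section{Asymptotic behavior}\label{sec:asympt}

We return to the original set of marks. To pass from the resolvent to an exponential remainder we follow the usual route, as in~\cite{Li,ARW1}.

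\subsection{The resolvent}

\begin{proposition}\label{prop:resolvent}
Assume condition~(ii) of Theorem~\ref{th:main}. There are $\sigma_1>0$ and $n_1\in\bN$ such that for $|\Re s-\lambda|\leq\sigma_1$ and $s\neq\lambda$, the operator $1-\cL_s$ is invertible on $\Lip(Y)$ and
\[\Big\|(1-\cL_s)^{-1}-\frac{h\otimes\pi}{\bar r\,(s-\lambda)}\Big\|\leq C(1+|s|)^{n_1}.\]
\end{proposition}

\begin{proof}
In the first three steps we work on $\Lip(K)$.

\medskip\noindent{\bf Step 1:} \emph{High frequencies, non-rigid case.}
Take $n\leq C\log|b|$ from Proposition~\ref{prop:Dolg}. We have $\Lambda(\alpha)\leq\e^{\sigma_1r_{\max}}$ in the strip. For small $\sigma_1$ and large $|b|$ it follows that $\Lambda(\alpha)^n\|P_b^n\|_b\leq1/2$, and
\[\|(1-\Lambda(\alpha)P_b)^{-1}\|_b\leq2\sum_{j<n}\Lambda(\alpha)^j\|P_b^j\|_b\leq C|b|.\]
By~\eqref{eq:conj}, $(1-\cL_s)^{-1}$ is bounded by a power of $|b|$. The grouping of letters made in Section~\ref{sec:osc} is harmless, since the finitely many intermediate powers of $P_b$ have polynomially bounded norms.

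\medskip\noindent{\bf Step 2:} \emph{High frequencies, rigid non-resonant case.}
Take $\alpha=\lambda$. By~\eqref{eq:cocycle}, all the $\ell_w$ take equal values at points of $K$ which are $\ep$-close. Hence, uniformly in $b$,
\[\|P_b^jf\|_{\Lip}\leq C\|f\|_\infty+C\rho^j\Lip f.\]
We claim that $\|(1-P_b)f\|_{\Lip}\geq c\|f\|_{\Lip}$ for large $|b|$. Otherwise, using complex conjugation, there are $b_n\to+\infty$ and $f_n$ of norm $1$ with $(1-P_{b_n})f_n\to0$. The displayed inequality, with $j$ large and fixed, shows that $\|f_n\|_\infty\geq c$. So a subsequence converges uniformly to some $\zeta\neq0$, and $|\zeta|\leq P_0|\zeta|$. The set where $|\zeta|$ is maximal is closed and invariant, so $|\zeta|$ is constant, say $|\zeta|=1$. Then
\[\int q_\omega(y)\big|\e^{-ib_n\ell_\omega(y)}\zeta(g_\omega y)-\zeta(y)\big|^2\nu(\d\omega)=2-2\Re\big(\overline{\zeta(y)}P_{b_n}\zeta(y)\big)\to0,\]
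which is~\eqref{eq:res}. For $|y-y'|\leq\ep$ this implies $\zeta(y)/\zeta(y')=\zeta(g_\omega y)/\zeta(g_\omega y')$, first for almost every $\omega$ and then for all $\omega$. Iterating this identity and using~\eqref{eq:contr}, we see that $\zeta$ is locally constant. So the model is resonant, a contradiction.

Since the index is zero, $1-P_b$ has a uniformly bounded inverse for large $|b|$. The operator $\e^{ib\psi}\cL_{\alpha+ib}\e^{-ib\psi}$ has weights $p_\omega\e^{-\alpha r_\omega}\e^{-ib\ell_\omega}$. It is therefore Lipschitz in $\alpha$ for the operator norm, uniformly in $b$. This extends the invertibility to a strip, with a bound $C|b|^2$ for $(1-\cL_s)^{-1}$.

\medskip\noindent{\bf Step 3:} \emph{Bounded frequencies.}
Suppose that $1-\cL_{\lambda+ib}$ is not invertible for some $b\neq0$. Then $P_bf=f$ for some $f\neq0$. As above $|f|$ is constant, and $\e^{-ib\ell_\omega}f\circ g_\omega=f$ for all $\omega$. Hence $P_{jb}(f^j)=f^j$ for all $j\geq1$, which contradicts Step~1 or Step~2. With~\eqref{eq:pole} and compactness, we obtain the result on $\Lip(K)$ after decreasing $\sigma_1$.

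\medskip\noindent{\bf Step 4:} \emph{From $K$ to $Y$.}
The subspace $\mathcal J\subset\Lip(Y)$ of functions vanishing on $K$ is invariant under $\cL_s$. For $f\in\mathcal J$ we have $|f\circ g_w|\leq C\rho^{|w|}\Lip f$, so
\[\|\cL_s^nf\|_{\Lip}\leq C(1+|b|)(\rho\Lambda(\alpha))^n\|f\|_{\Lip}.\]
For small $\sigma_1$, the operator $1-\cL_s$ is thus invertible on $\mathcal J$, with bound $C(1+|b|)$. Lipschitz functions on $K$ extend to $Y$ with comparable norm, so $\Lip(Y)/\mathcal J\simeq\Lip(K)$. Invertibility on the subspace and on the quotient gives invertibility on $\Lip(Y)$, with a polynomial bound. Near $\lambda$ we use~\eqref{eq:pole}.
\end{proof}

\subsection{Proof of the exponential convergence}\label{ssec:conv}

We prove that (ii) implies (i) in Theorem~\ref{th:main}. Let $\Phi(a,y)$ be bounded and vanish for $a\notin[-2,r_{\max}+2]$, and set $\hat\Phi(s)=\int\e^{-sa}\Phi(a,\cdot)\,\d a$. For $\Re s>\lambda$,
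\begin{equation}\label{eq:Laplace}
\int_\R\e^{-st}\,\cR_t\Phi\,\d t=\sum_{n\geq0}\cL_s^n\hat\Phi(s)=(1-\cL_s)^{-1}\hat\Phi(s).
\end{equation}
Suppose first that $\Phi$ is smooth in $a$, and let
\[[\Phi]=\max_{j\leq n_1+2}\,\sup_a\|\partial_a^j\Phi(a,\cdot)\|_{\Lip}.\]
Then $\|\hat\Phi(s)\|_{\Lip}\leq C[\Phi](1+|s|)^{-n_1-2}$ in the strip. Invert the Laplace transform on the line $\Re s=\lambda+\sigma_1$ and move this line to $\Re s=\lambda-\sigma_1$. Proposition~\ref{prop:resolvent} gives
\begin{equation}\label{eq:smooth}
\big\|\e^{-\lambda t}\cR_t\Phi-\Pi(\Phi)h\big\|_\infty\leq C[\Phi]\,\e^{-\sigma_1t}.
\end{equation}

Now let $\|\varphi\|_{\Lip}\leq1$. By~\eqref{eq:Phi}, $\Phi_\varphi$ is an integral of functions of the form
\[\Phi(a,y)=F(a,y)\mathbf1_{t_1(y)\leq a<t_2(y)},\]
where $0\leq t_1\leq t_2\leq r_{\max}$ and $F,t_1,t_2$ have uniformly bounded Lipschitz norms. For $0<\ep\leq1$, let $\Phi_\ep$ be the mollification of $\Phi$ in the variable $a$ at scale $\ep$. Let $\chi$ and $\chi_0$ be nonnegative smooth functions, equal to $1$ on $[-1,1]$ and $[-1,r_{\max}+1]$ and supported in $[-2,2]$ and $[-2,r_{\max}+2]$, respectively. Then
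\[|\Phi-\Phi_\ep|\leq\Psi_\ep:=C\Big(\ep\chi_0(a)+\chi\Big(\frac{a-t_1(y)}\ep\Big)+\chi\Big(\frac{a-t_2(y)}\ep\Big)\Big).\]
We have $\Pi(\Psi_\ep)\leq C\ep$ and $[\Phi_\ep]+[\Psi_\ep]\leq C\ep^{-n_1-3}$. Since $\cR_t$ and $\Pi$ are positive, applying~\eqref{eq:smooth} to $\Phi_\ep$ and $\Psi_\ep$ gives
\[\big\|\e^{-\lambda t}\cR_t\Phi-\Pi(\Phi)h\big\|_\infty\leq C\ep+C\ep^{-n_1-3}\e^{-\sigma_1t}.\]
Choose $\ep=\e^{-\sigma t}$ with $\sigma=\sigma_1/(n_1+4)$, and insert the result in~\eqref{eq:sol}. We get~\eqref{eq:AEG} for $t\geq r_{\max}$. For smaller times it is clear, because the total mass is bounded by $C\|f^{\rm in}\|_{\rm TV}$.\qed

\subsection{The resonant case}

We prove that (i) implies (ii). Assume that the model is rigid and resonant, and that~\eqref{eq:AEG} holds. We work on $\Lip(K)$. Let $U_n$ be the multiplication by $\e^{-ib_n\psi}\zeta$. The operator $U_n^{-1}\cL_{s+ib_n}U_n$ is obtained from $\cL_s$ by multiplying its weights by
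\[\e^{-ib_n\ell_\omega(y)}\zeta(g_\omega y)/\zeta(y).\]
This factor is constant in $y$ on the balls of $K$ of some radius independent of $n$ and $\omega$. So~\eqref{eq:res} implies that $U_n^{-1}\cL_{s+ib_n}U_n\to\cL_s$ in operator norm, locally uniformly in $s$.

Let $\chi\geq0$ be a nonzero smooth function with compact support in $(0,\min_{\xi,y}t_\xi(y))$. Take a circle $\mathcal C$ around $\lambda$, of radius less than $\sigma$, so small that~\eqref{eq:pole} holds near $\mathcal C$ and $\hat\chi$ does not vanish on the closed disc. By~\eqref{eq:pole}, the integral of $(1-\cL_s)^{-1}h$ over $\mathcal C$ is a nonzero multiple of $h$. Hence for large $n$ the operator $1-\cL_{s+ib_n}$ is invertible for $s$ near $\mathcal C$, and
\begin{equation}\label{eq:nonzero}
\oint_{\mathcal C}(1-\cL_{s+ib_n})^{-1}U_nh\,\d s\neq0.
\end{equation}

Fix such an $n$ with $b_n>2\sigma$, and extend $U_nh$ to a Lipschitz function on $Y$. Define $\varphi(X(a,y))=\e^{ib_na}\chi(a)\,U_nh(y)$ on the part of $\cX$ beyond the checkpoint, and $\varphi=0$ elsewhere. This function is Lipschitz, since $(a,y)\mapsto X(a,y)$ is an injective local diffeomorphism. Moreover $\Phi_\varphi(a,y)=\e^{ib_na}\chi(a)U_nh(y)$.

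Let $y\in K$. By~\eqref{eq:Laplace}, for $\Re s>\lambda$ the Laplace transform of $t\mapsto\cR_t\Phi_\varphi(y)$ at $s+ib_n$ equals
\[\hat\chi(s)\,(1-\cL_{s+ib_n})^{-1}U_nh(y).\]
By~\eqref{eq:AEG} with $f^{\rm in}=\delta_y$, this transform extends holomorphically to a neighborhood of the disc bounded by $\mathcal C$. The identity persists near $\mathcal C$ by analytic continuation. Dividing by $\hat\chi$ and integrating over $\mathcal C$ contradicts~\eqref{eq:nonzero}. This completes the proof of Theorem~\ref{th:main}.\qed

\section{About the dependence on the noise}\label{sec:noise}

\begin{lemma}\label{lm:span}
Assume condition~(b). There are finitely many pairs $(v,v')$ of elements of $\Omega^\bN$ such that, the maximum being taken over these pairs,
\[\max\big|\nabla_1(\Gamma_v-\Gamma_{v'})(y,y)\cdot e\big|\geq c|e|\qquad\text{for all }y\in Y,\ e\in\R^d.\]
If moreover $K$ is infinite, the model is not rigid.
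\end{lemma}

\begin{proof}
Let $E(y)$ be the span of all these gradients at $y$. By~\eqref{eq:cocycle}, the transpose of $Dg_\omega(y)$ maps $E(g_\omega y)$ into $E(y)$. The set $\{y\in Y:\dim E(y)<d\}$ is thus closed and invariant. It does not contain $K$, so it is empty, and the inequality follows by compactness. Taylor's formula then gives $\delta(y,y')\geq c|y-y'|$ for close points, and an infinite compact set contains arbitrarily close pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:uniform}]
Let $\nu_0$ be the measure on marks associated with the non-degenerate pair. Let $\Omega_0$ be its support and $K_0$ its minimal invariant set, which is infinite by~(a). We now denote by $\Omega$ the whole set $\Xi\times\mathcal Z$, and by $K$, $\delta$, $\Delta$ the objects built from it. They do not depend on $\nu$. By Lemma~\ref{lm:span}, $\delta$ does not vanish near the diagonal, so Lemma~\ref{lm:Delta} applies. The constants of Section~\ref{sec:renewal} are uniform for $\nu$ near $\nu_0$.

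\medskip\noindent{\bf Step 1:} \emph{High frequencies.}
The proof of Proposition~\ref{prop:Dolg} uses the full support of $\nu$ only through Lemma~\ref{lm:delta}(ii) and (iii). We replace these statements by versions which are uniform near $\nu_0$.

For (ii), take the pairs $(v,v')$ in $\Omega_0^\bN$ given by Lemma~\ref{lm:span}. By Cauchy's estimates, the gradients change by an arbitrarily small amount when $v$ and $v'$ are replaced by sequences in $\Omega^\bN$ whose first $n_0$ letters are close to theirs, provided $n_0$ is large. For close points $y,y'$, Taylor's formula then provides one pair of such neighborhoods on which
\[|F_v(y,y')-F_{v'}(y,y')|\geq c|y-y'|\geq c\,\delta(y,y').\]
Only finitely many open subsets of $\Omega^{n_0}$ are involved, and each has positive $\nu_0^{n_0}$-measure. Their $\nu^{n_0}$-measures are therefore bounded below near $\nu_0$.

Next, by (a), a holomorphic function on $W$ which vanishes on $K_0\times K_0$ is zero. So the proof of Lemma~\ref{lm:Delta}(iv) remains valid with $\Delta_K$ replaced by $\Delta_{K_0}$. In Step~3 of Proposition~\ref{prop:Dolg} we may thus choose $y_1,y_2\in K_0$. Then (iii) is needed only for centers in $K_0$, and for one value of $\varrho$ and $L$. Cover $K_0$ by finitely many balls of radius $\varrho/2$ centered in $K_0$. For each of them, the words of length $L$ which map $Y$ into it form an open set of positive $\nu_0^L$-measure. This again gives a uniform lower bound near $\nu_0$.

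Consequently Steps~1 and~4 of Proposition~\ref{prop:resolvent} hold uniformly near $\nu_0$.

\medskip\noindent{\bf Step 2:} \emph{Bounded frequencies.}
The expansion~\eqref{eq:pole} is uniform. It remains to bound $(1-\cL_{\lambda+ib})^{-1}$ on $\Lip(Y)$, uniformly for $\nu$ near $\nu_0$ and $b$ in a compact subset of $\R\setminus\{0\}$. The bound then extends to a strip by perturbation.

If there is no such bound, then, the index being zero, there are $\nu_n\to\nu_0$, $b_n\to b\neq0$ and $f_n$ of norm $1$ such that $(1-\cL^{\nu_n}_{\lambda_n+ib_n})f_n\to0$. Up to a subsequence, $\lambda_n$ converges, and the normalized eigenfunctions $h$ converge uniformly to a positive function. The limit of $\lambda_n$ is therefore the Malthus parameter $\lambda_0$ of $\nu_0$. By~\eqref{eq:LY} we may also assume that $f_n$ converges uniformly to some $f\neq0$. This function is Lipschitz and satisfies $\cL^{\nu_0}_{\lambda_0+ib}f=f$. But the model $\nu_0$ is not rigid by Lemma~\ref{lm:span}, so this contradicts Proposition~\ref{prop:resolvent}.

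Hence Proposition~\ref{prop:resolvent} holds uniformly near $\nu_0$, and so does the argument of Section~\ref{ssec:conv}.
\end{proof}

\section{Two examples}\label{sec:examples}

\subsection{The adder}

A cell of size $x$ grows at speed $x^\gamma$, with $\gamma>0$. It divides when it has added a size $\xi$ with law $\mu$, and it produces fragments of sizes $zx$ distributed according to $\wp$. We assume that $\mu$ and $\wp$ have compact supports in $(0,\infty)$ and $(0,1)$, respectively.

The state is the pair (added size, size). We take for $S$ the first coordinate, $S_0=0$, $\tau=(x^\gamma,x^\gamma)$, $m=1$ and $Z=\operatorname{diag}(0,z)$. Then
\[g_\omega(y)=z(y+\xi),\qquad r_\omega(y)=\int_y^{y+\xi}x^{-\gamma}\,\d x.\]
Hypothesis {\bf(H$Y$)} holds on any compact interval $Y\subset(0,\infty)$ which contains all the fixed points $z\xi/(1-z)$.

\begin{corollary}
If $\gamma\neq1$, then~\eqref{eq:AEG} holds if and only if $\mu$ and $\wp$ are not both concentrated at one point. If moreover $\wp$ is not concentrated at one point, then $M$ and $\sigma$ can be chosen independently of the law $\mu$ on a given compact interval of $(0,\infty)$.

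If $\gamma=1$, then~\eqref{eq:AEG} holds if and only if $\limsup_{b\to\infty}|\int z^{ib}\wp(\d z)|<\wp_0$.
\end{corollary}

\begin{proof}
For $\gamma=1$ we have $r_\omega(y)=-\log z+\log g_\omega(y)-\log y$. So the model is rigid, with $\ell_\omega=-\log z$. Whenever $\ell_\omega$ does not depend on $y$, the function $\zeta$ in~\eqref{eq:res} is constant, by the argument in Step~2 of Proposition~\ref{prop:resolvent}. Resonance then means that $\e^{ib_n\ell_\omega}\to1$ in measure along some sequence $b_n\to\infty$. This is equivalent to the failure of Cram\'er's condition, since convergence to any unimodular constant gives convergence to $1$ along suitable multiples of the $b_n$.

Let $\gamma\neq1$. If $\Omega$ is a single point, the model is rigid and resonant. Otherwise, $\Omega$ being a product, it contains two marks which differ in exactly one coordinate. Their fixed points are distinct, so $K$ is infinite and (a) holds. For the constant sequence $v=\omega\omega\cdots$, writing $y_n=g_\omega^n(y)$, we compute
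\begin{align*}
\partial_1\Gamma_v(y,y)+y^{-\gamma}&=y^{-\gamma}+\sum_{n\geq0}z^n\big((y_n+\xi)^{-\gamma}-y_n^{-\gamma}\big)\\
&=(1-z^{1-\gamma})\sum_{n\geq0}z^n(y_n+\xi)^{-\gamma}.
\end{align*}
The last expression is analytic on $(-\xi,\infty)$, and it is equivalent to $(1-z^{1-\gamma})(y+\xi)^{-\gamma}$ as $y\to-\xi$. So this function determines $\xi$ and $z$. The functions attached to two different marks thus differ at some point of the infinite compact set $K$, which is~(b). We conclude with Lemma~\ref{lm:span} and Theorem~\ref{th:main}. The uniformity follows from Theorem~\ref{th:uniform}, because the probability measures on a compact interval form a weakly compact set.
\end{proof}

\subsection{A deterministic autocatalytic cell}

In Hinshelwood's cycle~\cite{Hinshelwood}, each of $d+1\geq2$ components is produced by the previous one. This means that $\tau(x)=Jx$, where $J$ is the matrix of the cyclic permutation. The total mass $S=\sum x_i$ satisfies $\dot S=S$.

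Let the cell divide exactly when $S=2$. The first component is shared in the proportions $(1\pm\epsilon)/2$, and the others are halved. Thus
\[\mu=\delta_2,\qquad\wp=\delta_{Z_+}+\delta_{Z_-},\qquad Z_\pm=\tfrac12(I\pm\epsilon\,e_1e_1^T).\]
We take $Y=\{x\geq0:S(x)=3/2\}$. For $\epsilon=0$ every generation lasts $\log2$, and a colony issued from one cell stays synchronized forever.

\begin{corollary}
For every $d\geq1$ and every sufficiently small $\epsilon\neq0$, the estimate~\eqref{eq:AEG} holds.
\end{corollary}

\begin{proof}
On $\ker S$, the matrix $Q=2^{J-I}$ is normal. Its eigenvalues $2^{z-1}$, where $z^{d+1}=1$ and $z\neq1$, are distinct and of modulus less than $1$. The simplex $Y$ is invariant and $Dg_\pm=Q+O(\epsilon)$ on it. So for small $\epsilon$ the maps $g_\pm$ are injective and {\bf(H$Y$)} holds.

The generation times are
\[r_\pm(y)=\log2-\log\Big(1\pm\frac\epsilon2\,e_1^T(4/3)^Jy\Big).\]
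Hence, uniformly in $v\in\{\pm1\}^\bN$ and $y\in Y$, we have the following identity of linear forms on $\ker S$:
\[D_1\Gamma_v(y,y)=-\frac\epsilon2\sum_{j\geq1}v_j\,e_1^T(4/3)^JQ^{j-1}+O(\epsilon^2).\]
Every eigenvector of $J$ has a nonzero first coordinate. By Vandermonde's formula the forms $e_1^T(4/3)^JQ^{j-1}$, $1\leq j\leq d$, are linearly independent. Changing one sign $v_j$ at a time gives~(b) for small $\epsilon\neq0$.

Finally let $\bar x=(1,\dots,1)/(d+1)$. The fixed points of $g_\pm$ are within $O(\epsilon)$ of $\frac32\bar x$. At such points
\[g_+(y)-g_-(y)=c\,\epsilon\,(3/2)^{J-I}(e_1-\bar x)+O(\epsilon^2)\neq0.\]
So the two fixed points are distinct, and $K$ is infinite by injectivity. Lemma~\ref{lm:span} and Theorem~\ref{th:main} apply.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ARW1} A.~Algom, F.~Rodriguez Hertz and Z.~Wang, \emph{Polynomial Fourier decay and a cocycle version of Dolgopyat's method for self conformal measures}, arXiv:2306.01275.

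\bibitem{ARW2} A.~Algom, F.~Rodriguez Hertz and Z.~Wang, \emph{Spectral gaps and Fourier decay for self-conformal measures in the plane}, arXiv:2407.11688.

\bibitem{BS} S.~Baker and T.~Sahlsten, \emph{Spectral gaps and Fourier dimension for self-conformal sets with overlaps}, arXiv:2306.01389.

\bibitem{BCGM} V.~Bansaye, B.~Cloez, P.~Gabriel and A.~Marguet, \emph{A non-conservative Harris ergodic theorem}, J. Lond. Math. Soc. 106 (2022).

\bibitem{BDG} \'E.~Bernard, M.~Doumic and P.~Gabriel, \emph{Cyclic asymptotic behaviour of a population reproducing by fission into two equal parts}, Kinet. Relat. Models 12 (2019).

\bibitem{BG} \'E.~Bernard and P.~Gabriel, \emph{Asynchronous exponential growth of the growth-fragmentation equation with unbounded fragmentation rate}, J. Evol. Equ. 20 (2020); arXiv:1809.10974.

\bibitem{Bertoin} J.~Bertoin, \emph{On a Feynman--Kac approach to growth-fragmentation semigroups and their asymptotic behaviors}, J. Funct. Anal. 277 (2019).

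\bibitem{CGY} J.~A.~Ca\~nizo, P.~Gabriel and H.~Yolda\c s, \emph{Spectral gap for the growth-fragmentation equation via Harris's theorem}, SIAM J. Math. Anal. 53 (2021).

\bibitem{CSR} B.~Cloez, B.~de Saporta and T.~Roget, \emph{Long-time behavior and Darwinian optimality for an asymmetric size-structured branching process}, arXiv:2007.08797.

\bibitem{DHT} O.~Diekmann, H.~J.~A.~M.~Heijmans and H.~R.~Thieme, \emph{On the stability of the cell size distribution}, J. Math. Biol. 19 (1984), 227--248.

\bibitem{Dolgopyat} D.~Dolgopyat, \emph{On decay of correlations in Anosov flows}, Ann. of Math. 147 (1998), 357--390.

\bibitem{DH} M.~Doumic and M.~Hoffmann, \emph{Individual and population approaches for calibrating division rates in population dynamics: application to the bacterial cell cycle}, arXiv:2108.13155.

\bibitem{DFGM} C.~D\"ull, J.~Z.~Farkas, P.~Gwiazda and A.~Marciniak-Czochra, \emph{Asynchronous exponential growth for structured population models in measure space}, arXiv:2607.00658.

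\bibitem{GM} P.~Gabriel and H.~Martin, \emph{Steady distribution of the incremental model for bacteria proliferation}, Netw. Heterog. Media 14 (2019).

\bibitem{GR} R.~C.~Gunning and H.~Rossi, \emph{Analytic Functions of Several Complex Variables}, Prentice-Hall, 1965.

\bibitem{Hennion} H.~Hennion, \emph{Sur un th\'eor\`eme spectral et son application aux noyaux lipchitziens}, Proc. Amer. Math. Soc. 118 (1993), 627--634.

\bibitem{Hinshelwood} C.~N.~Hinshelwood, \emph{On the chemical kinetics of autosynthetic systems}, J. Chem. Soc. (1952), 745--755.

\bibitem{Kesten} H.~Kesten, \emph{Renewal theory for functionals of a Markov chain with general state space}, Ann. Probab. 2 (1974), 355--386.

\bibitem{Lalley} S.~P.~Lalley, \emph{Renewal theorems in symbolic dynamics, with applications to geodesic flows, noneuclidean tessellations and their fractal limits}, Acta Math. 163 (1989), 1--55.

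\bibitem{Li} J.~Li, \emph{Fourier decay, renewal theorem and spectral gaps for random walks on split semisimple Lie groups}, Ann. Sci. \'Ec. Norm. Sup\'er. 55 (2022).

\bibitem{Madrid} I.~Madrid, \emph{Exponential ergodicity of a degenerate age-size piecewise deterministic process}, arXiv:2212.03163.

\bibitem{MS} S.~Mischler and J.~Scher, \emph{Spectral analysis of semigroups and growth-fragmentation equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016).

\bibitem{Naud} F.~Naud, \emph{Expanding maps on Cantor sets and analytic continuation of zeta functions}, Ann. Sci. \'Ec. Norm. Sup\'er. 38 (2005), 116--153.

\bibitem{PR} K.~Pich\'or and R.~Rudnicki, \emph{Cell cycle length and long-time behaviour of an age-size model}, arXiv:2104.01442.

\bibitem{Stone} C.~Stone, \emph{On moment generating functions and renewal theory}, Ann. Math. Statist. 36 (1965), 1298--1301.

\bibitem{Stoyanov} L.~Stoyanov, \emph{Spectra of Ruelle transfer operators for Axiom A flows}, Nonlinearity 24 (2011).

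\bibitem{TZ} M.~Tsujii and Z.~Zhang, \emph{Smooth mixing Anosov flows in dimension three are exponentially mixing}, Ann. of Math. 197 (2023).

\end{thebibliography}

\end{document}
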